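\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Uniform asymptotics in the singular critical case]
{Uniform asymptotics of Jost solutions and eigenvalues of Jacobi operators. Singular critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Jacobi coefficients $a_n\sim n^\sigma$, $b_n\sim 2n^\sigma$, $\sigma>3/2$, in the singular critical case. Asymptotics as $n\to\infty$ of the Jost solutions $f_n(z)$ and of the orthogonal polynomials are known here for bounded $z$. We obtain formulas that are uniform for unbounded $z$, and we find the asymptotics of $f_n(z)$ as $z\to\infty$ with relative error $o(1)$. This gives the exact order and type of these entire functions. It also gives a quantization rule which locates every large eigenvalue up to a vanishing fraction of the level spacing. In particular, for $\sigma\neq2$ the number of eigenvalues in $(0,\lambda)$ is $C_1\lambda^{1/\sigma}+C_2\lambda^{1/(2\sigma-2)}+O(1)$ with explicit $C_1,C_2$. The limit point and the limit circle cases are both covered.
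\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jacobi operators and orthogonal polynomials}

Let $a_n>0$ and $b_n\in\mathbb R$ for $n\ge0$, and put $a_{-1}=1$. We study solutions $\{g_n\}_{n\ge-1}$ of the Jacobi equation
\begin{equation}\label{J}
a_{n-1}g_{n-1}+b_ng_n+a_ng_{n+1}=zg_n,\qquad n\ge0 .
\end{equation}
The initial data $P_{-1}=0$, $P_0=1$ give the orthonormal polynomials $P_n(z)$. The left-hand side of \eqref{J}, with $g_{-1}=0$, defines a symmetric operator $J_0$ on finitely supported sequences in $\ell^2(\mathbb Z_+)$. If all solutions of \eqref{J} are square summable (the limit circle case), then $J_0$ has deficiency indices $(1,1)$. Otherwise (the limit point case) it is essentially self-adjoint; see \cite[Sect.~2.6]{Te}. We write
\[
W_n[g,h]=a_n(g_nh_{n+1}-g_{n+1}h_n),\qquad W_\infty=\lim_{n\to\infty}W_n .
\]
For two solutions with the same $z$, this is a constant $W[g,h]$.

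Throughout the paper we assume that
\begin{equation}\label{ab}
a_n=n^\sigma\big(1+\alpha n^{-1}+\xi_n\big),\qquad b_n=2n^\sigma\big(1+\beta n^{-1}+\eta_n\big),\qquad n\geq1,
\end{equation}
where
\begin{equation}\label{H1}
\sigma>3/2,\qquad \tau:=2\beta-2\alpha+\sigma\ne0,\qquad \sum n^{1/2}(|\xi_n|+|\eta_n|)<\infty .
\end{equation}
The case $b_n\sim-2n^\sigma$ reduces to this one by the substitution $g_n\mapsto(-1)^ng_n$, $z\mapsto-z$. For results on the real axis we also need
\begin{equation}\label{H2}
\sum n^{2/3}(|\xi_n|+|\eta_n|)<\infty .
\end{equation}

\subsection{Known asymptotic results}

Our starting point is the paper \cite{Y1} by D.~R.~Yafaev. There $\xi_n,\eta_n=O(n^{-2})$, so that \eqref{H2} holds. He constructed solutions of \eqref{J}, the Jost solutions, such that
\begin{equation}\label{Yaf}
f_n(z)=(-1)^nn^{-\sigma/2+1/4}e^{-2\sqrt\tau\sqrt n}\big(1+O(n^{-1/2}+n^{3/2-\sigma})\big)
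\end{equation}
on compact sets of $z$, and he showed that the $f_n$ are entire functions of minimal exponential type. From this he derived the asymptotics of $P_n(z)$ for bounded $z$. The coefficients in that asymptotics are expressed through the Jost function
\[
\Omega(z)=W[P(z),f(z)]=-f_{-1}(z).
\]
He also proved that $\tau<0$ is the limit circle case, that $\tau>0$ is the limit point case, and that the spectra are discrete in both.

G.~\'Swiderski and B.~Trojan \cite{ST} treated a much wider class of coefficients, which contains \eqref{ab}, \eqref{H1}. The range $\sigma\le3/2$ is studied in \cite{ST} and \cite{Y2}. The formulas of these papers are again local in $z$.

Large $z$ were investigated for $\tau<0$ in terms of the Nevanlinna matrix $\mathcal N(z)$. R.~Pruckner \cite{Pr} showed, under somewhat stronger assumptions, that its order is $1/\sigma$ for $\sigma\ge2$. For $3/2<\sigma<2$, J.~Reiffenstein \cite{Re} proved under \eqref{H1} that $\max_{|z|=r}\log\|\mathcal N(z)\|$ lies between two constant multiples of $r^{1/(2\sigma-2)}$. These are the sharpest results we know of for this class. They determine the convergence exponent of the spectrum, but they give neither the type nor asymptotics of the eigenvalues.

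More is known for birth and death processes with polynomial rates, where $\tau=0$. The order and the type conjectured by G.~Valent were established by R.~Romanov \cite{Ro} and I.~Bochkov \cite{Bo}, respectively; see also \cite{BS}. Plancherel--Rotach formulas for several explicit indeterminate families were obtained in \cite{DIW}.

\section{Main results}

We remove the restriction to bounded $z$ in the theorems of \cite{Y1}, and we replace the growth estimates of \cite{Y1,Pr,Re} by asymptotic equalities for the functions themselves.

\subsection{Jost solutions}

Let $\Pi=\{\Im z\ge0\}$ and $w=-z$. For $0<\epsilon<1$, let $\Pi_\epsilon$ be the sector $\epsilon\le\arg z\le\pi$ if $\tau>0$, and the sector $\epsilon\le\arg z\le\pi-\epsilon$ if $\tau<0$. Set
\[
x_n=n+\frac\alpha\sigma-\frac12,\qquad q(x)=\frac\tau x+\frac w{x^\sigma},
\]
and fix $n_0\geq1$ with $x_{n_0}\ge\max\{1,|\tau|\}$. For $z\in\Pi$, the numbers $w$, $\tau$ and $q$ lie in the closed lower half-plane. \emph{Their powers and logarithms are always taken with the argument in $[-\pi,0]$.} In particular, $\sqrt\tau=-i\sqrt{|\tau|}$ if $\tau<0$.

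The function
\[
\omega(q)=2\arsinh(\sqrt q/2),\qquad 2\cosh\omega=2+q,
\]
extended by continuity to $\Im q\le0$, takes its values in the half-strip $\Re\omega\ge0$, $-\pi\le\Im\omega\le0$. For $z\in\Pi$ and $n\ge n_0$, put $\omega_n=\omega(q(x_n))$ and
\[
\varphi_n(z)=\lim_{N\to\infty}\Big(\sum_{j=n+1}^N\omega_j-2\sqrt\tau\sqrt N\Big).
\]
The limit exists because $\omega_j=\sqrt\tau j^{-1/2}+O(j^{-3/2}+j^{1/2-\sigma})$. Our Ansatz is
\[
Q_n(z)=(-1)^nc_\tau\,x_n^{-\sigma/2}\big(1-e^{-2\omega_n}\big)^{-1/2}e^{\varphi_n(z)},\qquad c_\tau=\sqrt2\,\tau^{1/4},
\]
where the root of $1-e^{-2\omega_n}$ is the principal one. Finally, let
\[
\varepsilon_n=n^{-1/2}+\sum_{j\ge n}j^{1/2}(|\xi_j|+|\eta_j|).
\]

\begin{theorem}\label{T1}
Assume \eqref{ab}, \eqref{H1}. Equation \eqref{J} has a solution $f_n(z)$, entire in $z$, such that
\begin{equation}\label{loc}
f_n(z)=(-1)^nn^{-\sigma/2+1/4}e^{-2\sqrt\tau\sqrt n}\big(1+O(\varepsilon_n+n^{3/2-\sigma})\big)
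\end{equation}
on compact subsets of $\mathbb C$. Moreover, for each $\epsilon\in(0,1)$,
\begin{equation}\label{unif}
f_n(z)=Q_n(z)\big(1+O(\varepsilon_n)\big),\qquad n\to\infty,
\end{equation}
uniformly in all $z\in\Pi$ such that
\begin{equation}\label{reg}
z\in\Pi_\epsilon\qquad\text{or}\qquad |z|\le(1-\epsilon)|\tau|x_n^{\sigma-1}.
\end{equation}
\end{theorem}

Formula \eqref{loc} is essentially known and serves to fix the normalization; the new assertion is \eqref{unif}. Under the assumptions of \cite{Y1}, the error in \eqref{unif} is $O(n^{-1/2})$ for every $\sigma>3/2$. In the lower half-plane one uses the solution $\tilde f_n(z)=\overline{f_n(\bar z)}$. It equals $f_n(z)$ if $\tau>0$. If $\tau<0$, our $f$ and $\tilde f$ are interchanged compared with \cite{Y1}.

To describe the limit $z\to\infty$, we set
\[
\rho=\frac1\sigma,\qquad\kappa=\frac1{2\sigma-2},\qquad
\mathsf A=\frac{\Gamma(\rho)\Gamma(\frac12-\rho)}{4^\rho\sqrt\pi},\qquad
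\mathsf B=\frac{\Gamma(1-\kappa)\Gamma(\kappa-\frac12)}{\sqrt\pi}
\]
(the last two for $\sigma\neq2$) and
\begin{equation}\label{S}
S(w)=\begin{cases}
\mathsf Aw^\rho+\mathsf B\tau^{1/2-\kappa}w^\kappa,&\sigma\ne2,\\[2pt]
\sqrt w\,\big(\tfrac12\log w+\log16-\log\tau-1\big),&\sigma=2 .
\end{cases}
\end{equation}
By Stirling's formula, the limit $\mathsf P=\lim_{n\to\infty} a_0\cdots a_{n-1}(e/n)^{\sigma n}n^{\sigma/2-\alpha}$ exists and is positive. Put
\[
K=c_\tau e^{-\tau/(2\sigma)}\mathsf P^{-1},\qquad
F_n(z)=(-1)^nK\,a_0\cdots a_{n-1}\,w^{-n-\alpha/\sigma}e^{S(w)},
\]
where the product equals $1$ for $n=-1,0$. For $\lambda>0$, let
\[
\Phi_+(\lambda)=-\pi^{-1}\Im S(e^{-i\pi}\lambda),\qquad\Phi_-(\lambda)=\pi^{-1}\Im S(\lambda).
\]
These functions are written out in Sect.~2.3. We continue $\Phi_+$ analytically to $\Pi\setminus\{0\}$.

\begin{theorem}\label{T2}
Assume \eqref{ab}, \eqref{H1}. Fix $n\ge-1$ and let $z\to\infty$.

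$1^0$ Uniformly in each sector $\Pi_\epsilon$,
\begin{equation}\label{big}
f_n(z)=F_n(z)(1+o(1)).
\end{equation}

$2^0$ If \eqref{H2} holds and $\tau<0$, then \eqref{big} is uniform in the closed half-plane $\Pi$.

$3^0$ If \eqref{H2} holds and $\tau>0$, then, uniformly in $\Pi$,
\begin{equation}\label{big+}
f_n(z)=F_n(z)\big(1+e^{2\pi i(\Phi_+(z)-\alpha/\sigma)}+o(1)\big).
\end{equation}
\end{theorem}

For $n=-1$, formula \eqref{big} reads $\Omega(z)\sim Kw^{1-\alpha/\sigma}e^{S(w)}$. Keeping only the leading term of the exponent, we obtain the exact growth.

\begin{corollary}\label{C}
Assume \eqref{ab}, \eqref{H1}. For every $n\geq-1$, as $r\to\infty$,
\begin{equation}\label{type}
\max_{|z|=r}\log|f_n(z)|\sim
\begin{cases}
\mathsf B|\tau|^{1/2-\kappa}r^\kappa,&3/2<\sigma<2,\\
\frac12\sqrt r\log r,&\sigma=2,\\
\mathsf Ar^\rho,&\sigma>2 .
\end{cases}
\end{equation}
If $\tau<0$, the same is true for $\max_{|z|=r}\log\|\mathcal N(z)\|$.
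\end{corollary}

\subsection{Orthogonal polynomials and spectra}

For the polynomials we get a formula in which no relation between $n$ and $z$ is required and no constant is left undetermined.

\begin{theorem}\label{T3}
Assume \eqref{ab}, \eqref{H1}. If $z\in\Pi_\epsilon$ and $\min\{n,|z|\}\to\infty$, then
\[
P_n(z)=\frac{Kw^{1-\alpha/\sigma}e^{S(w)}}{2x_n^\sigma Q_n(z)\sinh\omega_n}\,(1+o(1)).
\]
\end{theorem}

Recall (see \cite[Sect.~2.6]{Te}) that in the limit circle case the self-adjoint extensions of $J_0$ are the restrictions of $J_0^*$ by a condition $W_\infty[u,h]=0$, where $h$ is a nontrivial real solution of \eqref{J} for $z=0$. Their spectra are discrete and simple. For $\tau<0$ we may take $h=\Re(e^{i\pi\vartheta}f(0))$, $0\le\vartheta<1$, and we denote the corresponding extension by $J^{(\vartheta)}$.

\begin{theorem}\label{T4}
Assume \eqref{ab}--\eqref{H2}.

$1^0$ If $\tau<0$, then the eigenvalues of $J^{(\vartheta)}$ can be arranged in an increasing sequence $\{\lambda_k\}_{k\in\mathbb Z}$ so that, as $k\to+\infty$,
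\[
\Phi_+(\lambda_k)=k+\vartheta+\frac\alpha\sigma-\frac34+o(1),\qquad
\Phi_-(|\lambda_{-k}|)=k-\vartheta-\frac14+o(1).
\]

$2^0$ If $\tau>0$, then the spectrum of the closure of $J_0$ consists of eigenvalues $\lambda_0<\lambda_1<\cdots$, and
\[
\Phi_+(\lambda_k)=k+\frac\alpha\sigma-\frac12+o(1),\qquad k\to\infty .
\]

In both cases, the number of eigenvalues between $0$ and $\pm\lambda$ is $\Phi_\pm(\lambda)+O(1)$ as $\lambda\to+\infty$.
\end{theorem}

\subsection{Classification}

According to \eqref{S},
\[
\pi\Phi_+(\lambda)=\begin{cases}
\mathsf A\sin(\pi\rho)\lambda^\rho+\mathsf B\sin(\pi\kappa)\tau^{1/2-\kappa}\lambda^\kappa,&\sigma\ne2,\ \tau>0,\\
\mathsf A\sin(\pi\rho)\lambda^\rho+\mathsf B|\tau|^{1/2-\kappa}\lambda^\kappa,&\sigma\ne2,\ \tau<0,\\
\sqrt\lambda\,\big(\log(16\sqrt\lambda/|\tau|)-1\big),&\sigma=2 .
\end{cases}
\]
Further, $\Phi_-=0$ if $\tau>0$, and for all $\sigma>3/2$
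\[
\Phi_-(\lambda)=\frac{\Gamma(1-\kappa)}{\sqrt\pi\,\Gamma(\frac32-\kappa)}|\tau|^{1/2-\kappa}\lambda^\kappa\qquad\text{if }\tau<0 .
\]
The coefficient of the leading term of $\Phi_+$ is always positive. Thus the singular critical case splits at $\sigma=2$, as shown in Figure~1. For $\tau<0$ and $\sigma>2$, the positive and negative parts of the spectrum have different convergence exponents.

\begin{figure}[hbt]
\centering
\begin{tabular}{l|c|c|c}
&$3/2<\sigma<2$&$\sigma=2$&$\sigma>2$\\ \hline
$\lambda_k$&$k^{2\sigma-2}$&$(k/\log k)^2$&$k^\sigma$\\ \hline
$|\lambda_{-k}|$ (for $\tau<0$)&$k^{2\sigma-2}$&$k^2$&$k^{2\sigma-2}$\\ \hline
\end{tabular}
\caption{Order of growth of the eigenvalues}
\end{figure}

\subsection{Discrete versus continuous}

The two terms in \eqref{S} have different origins. The continuous analogue of \eqref{J} is $-(x^\sigma y')'+\tau x^{\sigma-1}y=zy$. Its Liouville--Green phase is $\int\sqrt{q(x)}\,dx$, and its turning point $q=0$ lies at $x\asymp|z|^{1/(\sigma-1)}$. This produces the term $w^\kappa$. The difference equation has a second turning point $q=-4$, at the much smaller distance $x\asymp|z|^{1/\sigma}$. It produces the term $w^\rho$. So the two turning points cannot be treated by a single rescaling of $n$.

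\subsection{Scheme of the approach}\

A. We diagonalize \eqref{J} approximately, with an explicit error bound valid for all $z\in\Pi$ (Sect.~3). The transformation is of the type introduced by Harris and Lutz \cite{HL} and carried over to difference equations in \cite{BL}; see also \cite{ST}.

B. This yields Theorem~\ref{T1}. We then compute $\varphi_n(z)$ for large $z$ up to $o(1)$ and obtain \eqref{big} in sectors (Sect.~4).

C. For real $z$, we cross the turning points by comparison with the Airy equation (Sect.~5). This is a classical idea; for difference equations see \cite{WW,GBV} and the recent paper \cite{FBL}. Since $\xi_n$ and $\eta_n$ have no regularity, we prove the connection formula that we need. The Phragm\'en--Lindel\"of principle fills the gaps between the sectors and the real axis.

D. The results on the polynomials, the eigenvalues and the type are deduced in Sect.~6.

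\section{Diagonalization of the difference equation}

Positive constants $C,c$ do not depend on $z$, $x$ or the indices. The relation $X\asymp Y$ means that $cY\le X\le CY$. The standard basis of $\mathbb C^2$ is $\be_1,\be_2$.

\subsection{Preliminaries}

For $n>n_0$, the substitution $g_n=(-1)^nx_n^{-\sigma/2}v_n$ transforms \eqref{J} into
\begin{equation}\label{red}
\hat a_{n-1}v_{n-1}+\hat a_nv_{n+1}=\big(2+q(x_n)+\hat b_n\big)v_n,
\end{equation}
where $\hat a_n=a_n(x_nx_{n+1})^{-\sigma/2}$ and $\hat b_n=b_nx_n^{-\sigma}-2-\tau/x_n$. By the choice of $x_n$ and $\tau$, the terms of order $n^{-1}$ cancel, and
\begin{equation}\label{delta}
\delta_n:=|\hat a_{n-1}-1|+|\hat a_n-1|+|\hat b_n|\le C\big(n^{-2}+|\xi_{n-1}|+|\xi_n|+|\eta_n|\big).
\end{equation}

For $z\in\Pi$ and $x\ge x_{n_0}$, put $\zeta=e^{-\omega(q(x))}$, so that $|\zeta|\le1$ and $\zeta+\zeta^{-1}=2+q$. Set
\[
d=|1-\zeta^2|,\qquad m=\frac1x+\frac{|z|}{x^\sigma},\qquad
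\mu=\min\Big\{\frac{|q|}m,\frac{|q+4|}{1+m}\Big\}.
\]
The zeros of $\mu(x)$ are called turning points. Away from them we define, with the principal logarithm,
\[
\chi=\frac12\log\frac{1+\zeta}{1-\zeta},\qquad\text{so that}\quad\zeta=\tanh\chi,\quad e^{4\chi}=\frac{q+4}q .
\]

\begin{lemma}\label{L31}
Away from the turning points, with primes denoting $d/dx$,
\begin{gather}
d^2\asymp\min\{1,|q|,|q+4|\}\ge c\mu/x,\label{d}\\
|\chi'|\le C(x\mu)^{-1},\qquad|\chi''|\le C(x\mu)^{-2},\label{chi}\\
|(\omega\circ q)'|\le Cx^{-1}\mu^{-1/2},\qquad|(\omega\circ q)''|\le Cx^{-2}\mu^{-3/2}.\label{om}
\end{gather}
\end{lemma}

\begin{proof}
We have $|q^{(j)}|\le Cmx^{-j}$ for $j=0,1,2$; in particular, $\mu\le C$. Relation \eqref{d} follows from $d^2=|\zeta|^2|q(q+4)|$, $d\le2$, $(3+|q|)^{-1}\le|\zeta|\le1$ and $m\ge1/x$. Estimates \eqref{chi} follow from $4\chi'=q'/(q+4)-q'/q$.

Since $m\le|q|+2$, at least one of the two ratios defining $\mu$ is not less than $2/5$. Hence $|q(q+4)|\ge c\mu m^2$. To get \eqref{om}, use this bound in the identity $(\omega\circ q)'=q'/(\sqrt q\sqrt{q+4})$ and in its derivative.
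\end{proof}

For large $|z|$, define $X_1,X_2>x_{n_0}$ by
\[
4X_1^\sigma+\tau X_1^{\sigma-1}=|z|,\qquad|\tau|X_2^{\sigma-1}=|z| .
\]
Then $X_1\to\infty$ and $X_2/X_1\to\infty$ as $z\to\infty$.

\begin{lemma}\label{L32}
$1^0$ Under condition \eqref{reg}, $\mu(x)\ge c(\epsilon)>0$ for all $x\ge x_n$.

$2^0$ For large $z\in\Pi$,
\begin{equation}\label{mu}
\frac{|q+4|}{1+m}\ge c\,\frac{|x-X_1|}{x+X_1},\qquad\frac{|q|}m\ge c\,\frac{|x-X_2|}{x+X_2}.
\end{equation}

$3^0$ Let $z$ be real and large. The two sides of the first inequality \eqref{mu} are comparable if $z>0$, and its left-hand side is $\asymp1$ if $z<0$. The same holds for the second inequality in the cases $\tau z>0$ and $\tau z<0$, respectively.
\end{lemma}

\begin{proof}
The two ratios equal
\[
\frac{|4x^\sigma+\tau x^{\sigma-1}-z|}{x^\sigma+x^{\sigma-1}+|z|}\qquad\text{and}\qquad\frac{|\tau x^{\sigma-1}-z|}{x^{\sigma-1}+|z|}.
\]
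For $x\ge x_{n_0}$, the function $4x^\sigma+\tau x^{\sigma-1}$ is $\asymp x^\sigma$, and its derivative is $\asymp x^{\sigma-1}$. Now $|s-z|\ge||s|-|z||$, with equality if $s$ and $z$ have the same argument. Also $|s-z|\asymp|s|+|z|$ if the angle between $s$ and $z$ is at least $\epsilon$. This proves $2^0$ and $3^0$, as well as $1^0$ for $z\in\Pi_\epsilon$. In the second case of \eqref{reg} we have $m\asymp1/x$ and $\epsilon|\tau|/x\le|q|\le2$.
\end{proof}

\subsection{Change of variables}

An index $n$ on $\zeta$, $\chi$ or $d$ means the value at $x_n$. Let
\[
\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
U_n=e^{\chi_n\Sigma}=(1-\zeta_n^2)^{-1/2}\begin{pmatrix}1&\zeta_n\\ \zeta_n&1\end{pmatrix}.
\]
If $x_n$ is not a turning point, we define the \emph{amplitude} $\bu_n=(u_n^{(1)},u_n^{(2)})^\top$ of a solution by
\begin{equation}\label{amp}
(v_n,v_{n+1})^\top=e^{\varphi_n}U_n\bu_n .
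\end{equation}
Let $T(n,N)$ be the matrix such that $\bu_n=T(n,N)\bu_N$ for all solutions. For $n<N$, set
\begin{gather*}
\cE_0(n,N)=\max_{[x_n,x_N]}\frac1{x\mu d},\qquad r_j=\max_{[x_{j-1},x_j]}\frac1{x^2\mu^2d}+\frac{\delta_j}{d_j},\\
\cE(n,N)=\cE_0(n,N)+\sum_{j=n+1}^Nr_j .
\end{gather*}

\begin{theorem}\label{WKB}
There are constants $c_0,C>0$ such that $\cE_0(n,N)\le c_0$ implies
\[
\big\|T(n,N)-\diag(1,\zeta_{n+1}^2\cdots\zeta_N^2)\big\|\le e^{C\cE(n,N)}-1 .
\]
This remains true, with the same constants, if the $\hat b_j$ in \eqref{red} and in the definition of $\delta_j$ are replaced by arbitrary complex numbers.
\end{theorem}

\begin{proof}
Equation \eqref{red} can be written as
\[
\binom{v_{j-1}}{v_j}=\left[\begin{pmatrix}\zeta_j+\zeta_j^{-1}&-1\\1&0\end{pmatrix}+O\Big(\frac{\delta_j}{|\zeta_j|}\Big)\right]\binom{v_j}{v_{j+1}} .
\]
The explicit matrix here is $U_j\diag(\zeta_j^{-1},\zeta_j)U_j^{-1}$. Put $D_j=\diag(1,\zeta_j^2)$ and $H_j=\chi'(x_j)\Sigma D_j$. Using $e^{\varphi_j-\varphi_{j-1}}=\zeta_j$, $\|U_j^{\pm1}\|\le2d_j^{-1/2}$, \eqref{chi} and $d\le2$, we find that
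\[
\bu_{j-1}=e^{(\chi_j-\chi_{j-1})\Sigma}\big(D_j+O(\delta_j/d_j)\big)\bu_j=\big(D_j+H_j+O(r_j)\big)\bu_j .
\]
To remove $H_j$, we introduce
\[
L(x)=\frac{\chi'}{1-\zeta^2}\begin{pmatrix}0&-\zeta^2\\1&0\end{pmatrix},\qquad L_j=L(x_j).
\]
Then $L_jD_j-D_jL_j=H_j$, whence
\[
(D_j+H_j)(I+L_j)=(I+L_j)D_j+H_jL_j .
\]
Since $\zeta'=(1-\zeta^2)\chi'$, estimates \eqref{chi} give $\|L\|\le C(x\mu d)^{-1}$ and $\|L'\|\le C(x^2\mu^2d)^{-1}$. Thus $H_jL_j$ and $L_j-L_{j-1}$ are $O(r_j)$, and $\|L\|\le1/2$ if $c_0$ is small. Therefore
\[
T(n,N)=(I+L_n)\big(D_{n+1}+O(r_{n+1})\big)\cdots\big(D_N+O(r_N)\big)(I+L_N)^{-1}.
\]
It remains to apply the inequality $\|\prod(C_j+E_j)-\prod C_j\|\le\exp(\sum\|E_j\|)-1$, valid whenever all $\|C_j\|\le1$.
\end{proof}

If $\mu\ge c$ on $[x_n,\infty)$, then $d\geq cx^{-1/2}$ there by \eqref{d}, and \eqref{delta} shows that
\begin{equation}\label{Eeps}
\cE(n,\infty)\le C\varepsilon_n .
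\end{equation}

\section{Jost solutions}

\subsection{Construction}

Let $z\in\mathbb C$. We first regard \eqref{red} as the equation with $q=\tau/x$ and with $\hat b_j-zx_j^{-\sigma}$ in place of $\hat b_j$. Objects related to this choice carry the superscript $0$. Here $\mu\ge c$, so Theorem~\ref{WKB} applies for all large $n$, independently of $z$, and
\[
\cE^0(n,\infty)\le C\big(\varepsilon_n+|z|n^{3/2-\sigma}\big).
\]
The matrices $T^0(n,N)$ are polynomials in $z$. For $N<N'$ we have
\[
T^0(n,N')\be_1-T^0(n,N)\be_1=T^0(n,N)\big(T^0(N,N')\be_1-\be_1\big),
\]
and this tends to zero as $N\to\infty$, locally uniformly in $z$. Hence $\bu^0_n=c_\tau\lim_{N}T^0(n,N)\be_1$ is entire. It is the amplitude of a solution, which we extend to all $n\ge-1$ by \eqref{J} and call $f_n(z)$. By Theorem~\ref{WKB},
\begin{equation}\label{u0}
\|\bu_n^0-c_\tau\be_1\|\le|c_\tau|\big(\exp(C\varepsilon_n+C|z|n^{3/2-\sigma})-1\big).
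\end{equation}
Since $\varphi_n^0=-2\sqrt\tau\sqrt n+O(n^{-1/2})$ and $1-(\zeta^0_n)^2=c_\tau^2n^{-1/2}(1+O(n^{-1/2}))$, this proves \eqref{loc}. If $\tau>0$, the construction is real for real $z$.

Each $f_k$ is a combination of $f_n$ and $f_{n+1}$ with polynomial coefficients. Taking $n$ large in \eqref{u0}, we recover, by the argument of \cite{Y1}, the bound
\begin{equation}\label{min}
|f_k(z)|\le C(k,\epsilon)e^{\epsilon|z|}\qquad\text{for all }\epsilon>0 .
\end{equation}

\subsection{Uniform asymptotics}

Now let $z\in\Pi$, and let $\bu_n$ be the amplitude \eqref{amp} of $f(z)$ for the full function $q$. Then
\[
\bu_N=e^{\varphi_N^0-\varphi_N}e^{(\chi_N^0-\chi_N)\Sigma}\,\bu_N^0 .
\]
For fixed $z$ we have $\omega_N-\omega_N^0=O(N^{1/2-\sigma})$. So both exponents tend to zero, and $\bu_N\to c_\tau\be_1$. Letting $N\to\infty$ in Theorem~\ref{WKB}, we obtain
\begin{equation}\label{uinf}
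\|\bu_n-c_\tau\be_1\|\le C\cE(n,\infty)\qquad\text{if }\ \cE(n,\infty)\le c_0 .
\end{equation}
By \eqref{amp}, $f_n=c_\tau^{-1}Q_n(u_n^{(1)}+\zeta_nu_n^{(2)})$. Therefore \eqref{unif} follows from \eqref{uinf}, \eqref{Eeps} and part $1^0$ of Lemma~\ref{L32}. Theorem~\ref{T1} is proved.

\subsection{Asymptotics of the phase}

Put $\Lambda(x)=x^{1-\sigma/2}/(1-\sigma/2)$ if $\sigma\ne2$, and $\Lambda(x)=\log x$ if $\sigma=2$. Define
\begin{align*}
S_1&=\lim_{X\to\infty}\Big(\int_0^X\omega(wx^{-\sigma})\,dx-\sqrt w\,\Lambda(X)\Big),\\
S_2&=\lim_{X\to\infty,\ h\to0}\Big(\int_h^X\sqrt{q(x)}\,dx-2\sqrt\tau\sqrt X+\sqrt w\,\Lambda(h)\Big).
\end{align*}

\begin{lemma}\label{L41}
For $z\in\Pi\setminus\{0\}$, we have $S_1+S_2=S(w)$.
\end{lemma}

\begin{proof}
As $x\to\infty$, we have $\omega(wx^{-\sigma})=\sqrt wx^{-\sigma/2}+O(x^{-3\sigma/2})$ and $\sqrt q=\sqrt\tau x^{-1/2}+O(x^{1/2-\sigma})$. As $x\to0$, we have $\sqrt q=\sqrt wx^{-\sigma/2}+O(x^{\sigma/2-1})$. Hence the limits exist locally uniformly for nonzero $w$ and $\tau$ in the closed lower half-plane. They are continuous there, and analytic in each variable in the open half-plane. By boundary uniqueness, it suffices to consider $w,\tau>0$.

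Let $\sigma\ne2$. We integrate by parts and substitute $u=wx^{-\sigma}$ in $S_1$ and $u=wx^{1-\sigma}/\tau$ in $S_2$. This gives
\[
S_1=w^\rho\int_0^\infty u^{-\rho-1/2}(u+4)^{-1/2}du,\qquad
S_2=\tau^{1/2-\kappa}w^\kappa\int_0^\infty u^{-\kappa}(u+1)^{-1/2}du .
\]
Up to $o(1)$, the remaining terms are multiples of $X^{1-\sigma/2}$ and $h^{1-\sigma/2}$. They either vanish in the limit or remove the power divergence of the integral, which is then a Hadamard finite part. This happens at $0$ in $S_1$ for $\sigma<2$, and at $\infty$ in $S_2$ for $\sigma>2$. Euler's beta integral and its analytic continuation show that the two integrals equal $\mathsf A$ and $\mathsf B$.

For $\sigma=2$, the integrands have the primitives
\[
2x\arsinh\frac{\sqrt w}{2x}+\sqrt w\arsinh\frac{2x}{\sqrt w},\qquad
2\sqrt{\tau x+w}+\sqrt w\log\frac{\sqrt{\tau x+w}-\sqrt w}{\sqrt{\tau x+w}+\sqrt w}.
\]
They give $S_1=\sqrt w\,(1+\log(4/\sqrt w))$ and $S_2=\sqrt w\,(\log(4w/\tau)-2)$.
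\end{proof}

\begin{lemma}\label{L42}
Fix $N\ge n_0$. Then, uniformly as $z\to\infty$ in $\Pi$,
\[
\varphi_N(z)=S(w)-\Big(N+\frac\alpha\sigma\Big)\log w-\frac\tau{2\sigma}+\sigma\log\frac{\Gamma(x_N+1)}{\sqrt{2\pi}}+o(1).
\]
\end{lemma}

\begin{proof}
Let $y=x_N+1/2=N+\alpha/\sigma$. Then $\varphi_N=I+\sum_{j>N}R_j$, where
\[
I=\lim_{X\to\infty}\Big(\int_y^X\omega(q(x))dx-2\sqrt\tau\sqrt X\Big),\qquad
R_j=\omega_j-\int_{x_j-1/2}^{x_j+1/2}\omega(q(x))dx .
\]

\emph{The sum.} We use \eqref{om} and \eqref{mu}. If $x_j$ lies outside both intervals $[X_i/2,2X_i]$, the bound on the second derivative gives $|R_j|\le Cj^{-2}$. Inside such an interval, $|R_j|\le CX_i^{-1/2}(1+|x_j-X_i|)^{-3/2}$; here we use the first derivative if $|x_j-X_i|\le1$ and the second one otherwise. Thus $\sum_{j>k}|R_j|\le C(k^{-1}+X_1^{-1/2})$, and we may pass to the limit term by term. Since $\omega(q)=\log q+O(q^{-1})$ for large $q$, Stirling's formula yields
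\begin{equation}\label{sum}
\sum_{j>N}R_j\to-\sigma\sum_{j>N}\Big(\log x_j-\int_{x_j-1/2}^{x_j+1/2}\log x\,dx\Big)
=\sigma\log\frac{\Gamma(x_N+1)}{\sqrt{2\pi}}-\sigma(y\log y-y).
\end{equation}

\emph{The integral.} Put $G(u)=\omega(u)-\sqrt u$. We write $I=I_1+I_2+I_3$ according to the decomposition
\[
\omega(q)=G(wx^{-\sigma})+\sqrt q+\big(G(q)-G(wx^{-\sigma})\big),
\]
including the term $-2\sqrt\tau\sqrt X$ in $I_2$. By the definitions of $S_1$ and $S_2$,
\begin{align*}
I_1&=S_1+\sqrt w\Lambda(y)-\int_0^y\omega(wx^{-\sigma})dx,\\
I_2&=S_2-\sqrt w\Lambda(y)-\int_0^y\big(\sqrt q-\sqrt wx^{-\sigma/2}\big)dx .
\end{align*}
The last integral is $O(|w|^{-1/2})$, and therefore
\begin{equation}\label{I12}
I_1+I_2=S(w)-y\log w+\sigma(y\log y-y)+o(1).
\end{equation}

In $I_3$ we put $w=|w|e^{i\phi}$ and $x=|w|^\rho t$:
\[
I_3=\tau\int_0^1ds\int_{y|w|^{-\rho}}^\infty G'\big(e^{i\phi}t^{-\sigma}+s\tau|w|^{-\rho}t^{-1}\big)\frac{dt}t .
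\]
The derivative $G'(u)=u^{-1/2}\big((u+4)^{-1/2}-1/2\big)$ satisfies
\[
|G'(u)|\le C\min\{|u|^{1/2},|u|^{-1/2}\}\big(1+|u+4|^{-1/2}\big).
\]
So the integrand is bounded by $C\min\{t^{\sigma/2-1},t^{-3/2}\}(1+|t-t_*|^{-1/2})$, where $t_*$ is the root of $4t^\sigma+s\tau|w|^{-\rho}t^{\sigma-1}=1$ close to $4^{-\rho}$. These majorants are uniformly integrable. By Vitali's theorem, along any sequence with $|w|\to\infty$ and $\phi\to\phi_0$,
\[
I_3\to\frac\tau\sigma\int_0^{e^{i\phi_0}\infty}G'(u)\frac{du}u
=\frac\tau\sigma\cdot\frac{2-\sqrt{u+4}}{2\sqrt u}\,\bigg|_0^{e^{i\phi_0}\infty}=-\frac\tau{2\sigma}.
\]
The limit does not depend on $\phi_0$, so the convergence is uniform in $\phi$. It remains to add \eqref{sum} and \eqref{I12}.
\end{proof}

\subsection{Large values of the spectral parameter}

The next lemma expresses a solution at a fixed index through its amplitude.

\begin{lemma}\label{L43}
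There are numbers $k_N\to1$ with the following property. Fix $N\ge n_0$ and $-1\le n\le N$. Then every solution $g$ of \eqref{J} with amplitude $\bu_N$ satisfies
\[
g_n=F_n(z)\big(k_Nc_\tau^{-1}u_N^{(1)}+o(1)\|\bu_N\|\big),\qquad z\to\infty,\quad z\in\Pi,
\]
where $o(1)$ is uniform in $g$ and in $\arg z$.
\end{lemma}

\begin{proof}
Set $k_N=\mathsf P\,(2\pi x_N)^{-\sigma/2}\Gamma(x_N+1)^\sigma(a_0\cdots a_{N-1})^{-1}$. By Stirling's formula, $k_N\to1$. Lemma~\ref{L42} means that
\[
(-1)^Nx_N^{-\sigma/2}e^{\varphi_N}=k_Nc_\tau^{-1}F_N(z)(1+o(1)).
\]
As $z\to\infty$, we have $\zeta_N\to0$ and $U_N\to I$. So \eqref{amp} gives the assertion for $n=N$, and it also gives $g_{N+1}=O(|F_N|\,\|\bu_N\|)$. Solving \eqref{J} downwards, we find that
\[
g_n=\frac{z^{N-n}}{a_n\cdots a_{N-1}}\Big(g_N+O(|z|^{-1})(|g_N|+|g_{N+1}|)\Big).
\]
Finally, $F_n=z^{N-n}(a_n\cdots a_{N-1})^{-1}F_N$.
\end{proof}

For $z\in\Pi_\epsilon$, the Jost solution has $\bu_N=c_\tau\be_1+O(\varepsilon_N)$. Hence
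\[
\limsup_{z\to\infty,\ z\in\Pi_\epsilon}|f_n/F_n-1|\le|k_N-1|+C\varepsilon_N .
\]
Letting $N\to\infty$, we obtain part $1^0$ of Theorem~\ref{T2}.

\section{Turning points}

In this section we assume \eqref{H2}. Until Sect.~5.4, $z=\lambda$ is real and $|\lambda|$ is large. By Lemma~\ref{L32}, $X_1$ is a turning point if $\lambda>0$, $X_2$ is a turning point if $\tau\lambda>0$, and there are no others. Thus there is exactly one turning point if $\tau<0$, and there are two if $\tau>0$ and $\lambda>0$.

\subsection{Estimate of the remainder}

For a turning point $X$, let $\ell=|q'(X)|^{-1/3}$. Then $\ell\asymp X^{1/3}$ for $X=X_1$ and $\ell\asymp X^{2/3}$ for $X=X_2$. Fix $M\ge1$. Let $n_-$ be the largest integer with $x_{n_-}\le X-M\ell$, and let $n_+$ be the smallest integer with $x_{n_+}\ge X+M\ell$.

\begin{lemma}\label{L51}
Let $n'>n\ge N$, and suppose that $[x_n,x_{n'}]$ meets none of the intervals $|x-X|<M\ell$. Then $\cE(n,n')\le C\Delta$, where $C$ does not depend on $M$ and $N$, and
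\[
\Delta=M^{-3/2}+N^{-1/2}+\sum_{j>N}j^{2/3}\delta_j .
\]
\end{lemma}

\begin{proof}
Outside the intervals $[X/2,2X]$ we have $\mu\ge c$, and we argue as for \eqref{Eeps}. On $[X/2,2X]$ put $x=X+\ell t$. Here $m\asymp1$ if $X=X_1$, and $m\asymp1/X$ if $X=X_2$. In both cases, part $3^0$ of Lemma~\ref{L32} and \eqref{d} give $x\mu\asymp\ell|t|$ and $d\asymp\ell^{-1}|t|^{1/2}$. Therefore, for $|t|\ge M$,
\[
(x\mu d)^{-1}\le C|t|^{-3/2},\qquad(x^2\mu^2d)^{-1}\le C\ell^{-1}|t|^{-5/2},\qquad d^{-1}\le C\ell\le Cx^{2/3}.
\]
It remains to sum over $j$; the step in $t$ is $\ell^{-1}$.
\end{proof}

\subsection{Connection formula}

Only one entry of the matrix $T(n_-,n_+)$ has to be computed.

\begin{lemma}\label{L52}
There are a constant $C$ and numbers $\gamma(M)$, tending to zero as $M\to\infty$, with the following property. For each large $M$ and all sufficiently large $|\lambda|$,
\[
\|T(n_-,n_+)\|\le C,\qquad|T(n_-,n_+)_{11}-1|\le\gamma(M).
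\]
\end{lemma}

\begin{proof}
Let $s=1$ if $q(X)=0$ and $s=-1$ if $q(X)=-4$. Put $\tilde q=s(2+q)-2$, and let $\iota$ be the sign of $\tilde q'(X)$. Then $\iota=-1$, except in the case $X=X_2$, $\tau>0$, where $\iota=s=1$. For bounded $t$, Taylor's formula gives $\ell^2\tilde q(X+\ell t)=\iota t+O(\ell/X)$.

Set $y_n=s^nv_n$, $Y_n=(y_n,\ell(y_{n+1}-y_n))^\top$ and $t_n=(x_n-X)/\ell$. For $n_-<n\le n_+$, equation \eqref{red} becomes
\[
Y_{n-1}=\Big[I-\frac1\ell\begin{pmatrix}0&1\\ \iota t_n&0\end{pmatrix}+o(\ell^{-1})+O(\ell\delta_n)\Big]Y_n .
\]
There are $O(\ell)$ steps, and the sum of $\ell\delta_n$ over these $n$ tends to zero by \eqref{H2}. So, up to a total error $o(1)$, this is Euler's scheme for the equation $y''=\iota ty$. As $|\lambda|\to\infty$, the map $Y_{n_+}\mapsto Y_{n_-}$ therefore converges to the map $(y,y')(M)\mapsto(y,y')(-M)$ for that equation.

Next we pass to the limit in \eqref{amp}. Let $\tilde\omega_n=\omega_n-\omega(q(X))$. Then $\zeta_n=se^{-\tilde\omega_n}$ and $\ell\tilde\omega_n=p(t_n)+o(1)$, where
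\[
p(t)=|t|^{1/2}\ \text{ for }\iota t\ge0,\qquad p(t)=-is|t|^{1/2}\ \text{ for }\iota t<0 .
\]
Put $\psi(t)=\int_0^tp$ and $V(t)=p^{-1/2}\left(\begin{smallmatrix}1&1\\-p&p\end{smallmatrix}\right)$, with the principal root. For $n=n_\pm$, formula \eqref{amp} reads
\[
Y_n=s^ne^{\varphi_n}(\ell/2)^{1/2}\big(V(\pm M)+o(1)\big)\diag(1,s)\bu_n .
\]
The ratio of the factors $s^ne^{\varphi_n}$ at $n_-$ and at $n_+$ is $\exp\sum_{n_-<j\le n_+}\tilde\omega_j$, which tends to $e^{\psi(M)-\psi(-M)}$. For a solution of $y''=\iota ty$, define $\mathbf y(t)$ by $(y,y')^\top=e^{-\psi(t)}V(t)\mathbf y(t)$. Let $T_M$ be the matrix that takes $\mathbf y(M)$ to $\mathbf y(-M)$. We have shown that
\[
T(n_-,n_+)\to\diag(1,s)\,T_M\diag(1,s),\qquad|\lambda|\to\infty .
\]

It remains to check that $T_M=O(1)$ and $(T_M)_{11}\to1$ as $M\to\infty$. We use the following formulas \cite[Ch.~11]{Ol}, in which $\psi_0=\frac23M^{3/2}$ and which may be differentiated:
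\begin{gather*}
2\sqrt\pi\Ai(M)\sim M^{-1/4}e^{-\psi_0},\qquad\sqrt\pi\Bi(M)\sim M^{-1/4}e^{\psi_0},\\
\sqrt\pi\big(\Bi(-M)\pm i\Ai(-M)\big)\sim M^{-1/4}e^{\pm i(\psi_0+\pi/4)} .
\end{gather*}

Let $\iota=-1$. The solution $\sqrt\pi(\Bi(-t)+is\Ai(-t))$ has $\mathbf y(\pm M)=\be_1+o(1)$. Its complex conjugate, multiplied by a suitable unimodular number, has $\mathbf y(M)=\be_2+o(1)$ and $\mathbf y(-M)=O(1)$.

Let $\iota=1$. The solution $2\sqrt\pi\Ai(t)$ has $\mathbf y(M)=\be_1+o(1)$. At $t=-M$ its leading part is the sum of $M^{-1/4}e^{-i\psi_0+i\pi/4}=p^{-1/2}e^{-\psi}$ and the complex conjugate term. So $\mathbf y(-M)$ is bounded, and its first component tends to $1$. The solution $\sqrt\pi e^{-2\psi_0}\Bi(t)$ has $\mathbf y(M)=\be_2+o(1)$ and $\mathbf y(-M)=o(1)$.

In both cases the required properties of $T_M$ follow.
\end{proof}

\subsection{Asymptotics on the real axis}

Fix $M$ and $N$ so large that $\Delta$ is small.

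Let $\tau<0$. By \eqref{uinf} and Lemma~\ref{L51}, the Jost solution has $\bu_{n_+}=c_\tau\be_1+O(\Delta)$. By Lemma~\ref{L52},
\begin{equation}\label{after}
\|\bu_j\|\le C,\qquad u_j^{(1)}=c_\tau+O(\Delta+\gamma(M))
\end{equation}
for $j=n_-$. By Theorem~\ref{WKB} and Lemma~\ref{L51}, the same holds for $j=N$. Lemma~\ref{L43} now gives
\[
\limsup_{|\lambda|\to\infty}|f_n/F_n-1|\le C(\Delta+\gamma(M))+|k_N-1| .
\]
Letting $M,N\to\infty$, we obtain \eqref{big} for real $z$.

Let $\tau>0$ and $\lambda>0$. The same argument gives \eqref{after} for $j=n_-(X_2)$. At this index $|\zeta_j|=1$ and $\zeta_j\ne\pm1$. Formula \eqref{amp} decomposes the real vector $(v_j,v_{j+1})^\top$ along $(1,\zeta_j)^\top$ and $(1,\bar\zeta_j)^\top$, so its two parts are complex conjugate. Hence $f=g+\bar g$, where $g$ is the solution with amplitude $u_j^{(1)}\be_1$ at $j$.

By Theorem~\ref{WKB} and Lemma~\ref{L51}, the amplitude of $g$ at $n_+(X_1)$ is $c_\tau\be_1+O(\Delta+\gamma(M))$. We carry $g$ across $X_1$ as above, and we get the same bound for $\limsup|g_n/F_n-1|$. Letting $M,N\to\infty$, we conclude that $f_n=F_n+\bar F_n+o(|F_n|)$. Since $K>0$, we have $\bar F_n/F_n=e^{2\pi i(\Phi_+(\lambda)-\alpha/\sigma)}$. This proves \eqref{big+} for $z=\lambda\to+\infty$.

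\subsection{Asymptotics in the half-plane}

We use the Phragm\'en--Lindel\"of principle in the following form \cite[\S\S5.61--5.64]{Ti}. Consider a function that is analytic and $O(e^{|z|})$ in the part $|z|>R$ of a sector of opening less than $\pi$, and is continuous up to the boundary. If it is bounded on both sides of the sector, then it is bounded. If it tends to zero along both sides, then it tends to zero uniformly.

By \eqref{min} and $S(w)=o(|w|)$, we have $f_n/F_n=O(e^{|z|})$. For $\tau<0$, apply the principle to $f_n/F_n-1$ in the two quadrants of $\Pi$. This proves part $2^0$ of Theorem~\ref{T2}.

Let $\tau>0$ and $\nu=\max\{\rho,\kappa\}<1$. For $z=re^{i\theta}$, $0\le\theta\le\pi$, we have $z\Phi_+'(z)=r\Phi_+'(r)(e^{i\nu\theta}+o(1))$, and $r\Phi_+'(r)\to+\infty$. Integration in $\theta$ gives
\begin{equation}\label{angle}
e^{2\pi i\Phi_+(z)}=e^{2\pi i\Phi_+(r)}e^{-Z},\qquad
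Z=\frac{4\pi}\nu\,r\Phi_+'(r)\sin\frac{\nu\theta}2\,\big(e^{i\nu\theta/2}+o(1)\big).
\end{equation}
For large $r$, the number $Z$ lies in a fixed sector $|\arg Z|\le\theta_0<\pi/2$. Thus $e^{2\pi i\Phi_+(z)}$ is bounded for large $z\in\Pi$, and it tends to zero along every ray $\theta>0$. Applying the principle to $f_n/F_n-1-e^{2\pi i(\Phi_+-\alpha/\sigma)}$ in the two quadrants, we obtain part $3^0$. Theorem~\ref{T2} is proved.

\section{Orthogonal polynomials and eigenvalues}

\subsection{Orthogonal polynomials}

Let $z\in\Pi_\epsilon$, fix a large $N$, and let $n>N+1$. Consider the solution $g$ with amplitude $\bu_{n-1}=c_\tau(1,-\zeta_{n-1})^\top$. By \eqref{amp},
\[
g_n=0,\qquad g_{n-1}=(-1)^{n-1}c_\tau x_{n-1}^{-\sigma/2}e^{\varphi_n+\omega_n}(1-\zeta_{n-1}^2)^{1/2}.
\]
By \eqref{chi}, $\chi_n-\chi_{n-1}=O(1/n)$. Hence the ratio of $(1-\zeta_{n-1}^2)^{1/2}$ to $(1-\zeta_n^2)^{1/2}$, which equals $\cosh\chi_n/\cosh\chi_{n-1}$, is $1+O(1/n)$. It follows that, uniformly in $z$,
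\[
a_{n-1}g_{n-1}=-2x_n^\sigma Q_n\sinh\omega_n\,(1+o(1)),\qquad n\to\infty .
\]
By Theorem~\ref{WKB} and \eqref{Eeps}, $\|\bu_N\|\le C$ and $u_N^{(1)}=c_\tau+O(\varepsilon_N)$. Since $N$ is arbitrary, Lemma~\ref{L43} shows that $g_{-1}/F_{-1}\to1$ as $\min\{n,|z|\}\to\infty$. Evaluating $W[P,g]$ at $-1$ and at $n-1$, we find that $P_n=g_{-1}/(a_{n-1}g_{n-1})$. This proves Theorem~\ref{T3}.

\subsection{Subcritical case}

Here $\tau<0$. The following lemma does not use \eqref{H2}.

\begin{lemma}\label{L61}
For all $z,z'\in\mathbb C$,
\begin{equation}\label{Winf}
W_\infty[f(z'),f(z)]=0,\qquad W_\infty[\tilde f(z'),f(z)]=2\sqrt\tau .
\end{equation}
Let $n\ge-1$. The function $f_n$ has no zeros in $\Pi$, and $|f_n(\bar z)|\le|f_n(z)|$ for $z\in\Pi$. Its argument is strictly decreasing on $\mathbb R$.
\end{lemma}

\begin{proof}
We use the amplitudes of Sect.~4.1. Now $\Re\varphi_j^0=0$ and $\Im\chi_j^0=\pi/4$, so that $\overline{U_j^0}=-iU_j^0\Sigma$. By \eqref{u0}, the vectors $(v_j,v_{j+1})^\top$ for $f$ and for $\tilde f$ are
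\[
e^{\varphi_j^0}U_j^0(c_\tau\be_1+o(1))\qquad\text{and}\qquad e^{-\varphi_j^0}U_j^0(-i\bar c_\tau\be_2+o(1)).
\]
The Wronskian $W_j$ is $-\hat a_j$ times the determinant of the two vectors concerned. Since $\det U_j^0=1$ and $-i|c_\tau|^2=2\sqrt\tau$, we get \eqref{Winf}.

Let $g(z)$ be the solution with $g_n=0$, $g_{n+1}=1/a_n$. By \eqref{Winf},
\begin{equation}\label{gexp}
2\sqrt\tau\,g(z)=\tilde f_n(z)f(z)-f_n(z)\tilde f(z).
\end{equation}
We substitute this into Green's formula $W_\infty[g(\bar z),g(z)]=2i\Im z\sum_{j>n}|g_j(z)|^2$ and obtain
\[
|f_n(z)|^2-|f_n(\bar z)|^2=4\sqrt{|\tau|}\,\Im z\sum_{j>n}|g_j(z)|^2 .
\]
This proves the assertions for $\Im z>0$. Dividing by $\Im z$ and letting $z\to\lambda\in\mathbb R$, we get $-\Im\big(\overline{f_n(\lambda)}\,df_n(\lambda)/d\lambda\big)\ge\sqrt{|\tau|}\,a_n^{-2}>0$. This proves the rest.
\end{proof}

The solutions $f$ and $\tilde f$ are independent, and they are square summable by \eqref{loc}. So we are in the limit circle case. By \eqref{Winf} and \eqref{gexp} with $n=-1$, we have $W_\infty[P(\lambda),f(0)]=\Omega(\lambda)$. Thus $\lambda$ is an eigenvalue of $J^{(\vartheta)}$ if and only if $\Re(e^{i\pi\vartheta}\Omega(\lambda))=0$.

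By Lemma~\ref{L61} and part $2^0$ of Theorem~\ref{T2}, there is a continuous branch of $\log\Omega$ in $\Pi$ such that
\[
\log\Omega(z)=\log|K|-i\pi/4+(1-\alpha/\sigma)\log w+S(w)+o(1).
\]
The function $\Xi=-\pi^{-1}\Im\log\Omega$ is strictly increasing on $\mathbb R$. As $\lambda\to+\infty$,
\[
\Xi(\lambda)=\Phi_+(\lambda)+\frac54-\frac\alpha\sigma+o(1),\qquad\Xi(-\lambda)=-\Phi_-(\lambda)+\frac14+o(1).
\]
The eigenvalues are exactly the solutions of $\Xi(\lambda_k)=k+\vartheta+1/2$, $k\in\mathbb Z$. This proves part $1^0$ of Theorem~\ref{T4}.

\subsection{Supercritical case}

Here $\tau>0$, and $f_n(z)$ decays faster than any power of $n$. Its Wronskian with any square summable solution therefore vanishes. Hence we are in the limit point case, and the closure $J$ of $J_0$ is self-adjoint.

For the cyclic vector $e_0=(1,0,\dots)^\top$ we have $(J-z)f(z)=\Omega(z)e_0$, whence $((J-z)^{-1}e_0,e_0)=f_0(z)/\Omega(z)$. The entire functions $f_0$ and $\Omega$ have no common zeros. So the zeros of $\Omega$ are real and simple, and they form the spectrum of $J$. By \eqref{big}, only finitely many of them are negative.

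Put $\Theta=\Phi_++1-\alpha/\sigma$. For large $k$, define $\varrho_k>0$ by $\Theta(\varrho_k)=k$. By \eqref{big+} and \eqref{angle}, on the upper half of the circle $|z|=\varrho_k$,
\[
\Omega(z)=Kw^{1-\alpha/\sigma}e^{S(w)}\big(1+e^{-Z}+o(1)\big),\qquad|\arg Z|\le\theta_0<\pi/2 .
\]
In this sector $\Re(1+e^{-Z})\ge c>0$, because either $|\Im Z|\le\pi/2$ or $\Re Z\ge\frac\pi2\cot\theta_0$.

As $z$ goes from $\varrho_k$ to $-\varrho_k$, the argument of $w^{1-\alpha/\sigma}e^{S(w)}$ changes from $-\pi k$ to $0$. The last factor stays in the right half-plane and is real at both ends, so it contributes nothing. Since $\Omega(\bar z)=\overline{\Omega(z)}$, the function $\Omega$ has exactly $k$ zeros in the disc $|z|<\varrho_k$. Therefore $\varrho_k<\lambda_k<\varrho_{k+1}$ for large $k$.

By \eqref{big+}, $1+e^{2\pi i\Theta(\lambda_k)}=o(1)$, and hence $\Theta(\lambda_k)=k+1/2+o(1)$. This is part $2^0$ of Theorem~\ref{T4}. The formulas for the number of eigenvalues follow from parts $1^0$ and $2^0$, because $\Phi_\pm$ are eventually monotone.

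\subsection{Order and type}

We prove Corollary~\ref{C}. Let $Y(r)$ be the right-hand side of \eqref{type}. By \eqref{S}, the ratio $\Re S(w)/Y(|w|)$ converges, uniformly in $\arg w\in[-\pi,0]$, to a continuous function with maximum $1$. The maximum is attained at $\arg w=-(2-\sigma)\pi$ if $\tau<0$ and $\sigma<2$, and at $\arg w=0$ otherwise. Formula \eqref{big} on nearby non-real rays gives the lower bound in \eqref{type}.

For both signs of $\tau$ we have $|f_n(\bar z)|\le|f_n(z)|$ in $\Pi$. So \eqref{big} shows that $\log|f_n(z)|\le(1+o(1))Y(|z|)$ outside the sectors $|\arg(\pm z)|<\epsilon$. In these sectors the function
\[
f_n(z)\exp\big(-(1+\epsilon)Y(\pm z)/\cos\epsilon\big)
\]
is bounded for large $z$, by \eqref{min} and the Phragm\'en--Lindel\"of principle. Since $\epsilon$ is arbitrary, the upper bound follows.

Let $\tau<0$. Up to signs, the entries of $\mathcal N(z)$ are the numbers $W_\infty[g(z),h(0)]$, where $g$ and $h$ run over the polynomials of the first and second kind. These polynomials are the solutions \eqref{gexp} with $n=-1$ and $n=0$. By \eqref{Winf}, the four entries are obtained from $f_{-1},f_0,\tilde f_{-1},\tilde f_0$ by a constant invertible linear map. This proves the last assertion of the corollary.

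\subsection{Comments}

For $\sigma>2$, the duplication formula gives $\mathsf A=\sigma\int_0^1(1-x^\sigma)^{-2/\sigma}dx$. This is the constant in Valent's conjecture, proved in \cite{Bo} for birth and death coefficients, where $\tau=0$. By Corollary~\ref{C}, the type has the same value for all $\tau\ne0$. For $\sigma<2$ it depends on $|\tau|$.

Condition \eqref{H2} enters only through Lemmas~\ref{L51} and \ref{L52}. Its exponent comes from the width $X_2^{2/3}$ of the Airy zone at the outer turning point. We do not claim that Theorem~\ref{T4} holds under \eqref{H1} alone, and the doubly critical case $\tau=0$ is not treated here.

\end{document}
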